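\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kb}{\bar{k}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
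\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\Fr}{Fr}

\title[The Weil conjectures for non-commutative projective schemes]{The Weil conjectures for non-commutative projective schemes finite over their centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kontsevich's non-commutative Weil conjecture for every coherent sheaf of algebras of finite global dimension on a proper scheme over a finite field. The characteristic polynomials of Frobenius are rational, agree in the $\ell$-adic and $p$-adic theories, and can be recovered by counting simple modules. The proof shows that, after inverting the characteristic, the motive of such an algebra is a summand of the motive of a smooth projective scheme. As an example, we compute these polynomials for the generic quantum Fermat quintic threefold.
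\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Kon08}, Kontsevich proposed an extension of the Weil conjectures to smooth and proper dg categories over a finite field $\FF_q$. Such a category should have an even and an odd cohomology group, on which Frobenius acts with eigenvalues of absolute value $1$ and $q^{1/2}$ respectively. Tabuada formulated this with topological periodic cyclic homology in \cite{Tab18}, and studied the $\ell$-adic theory in \cite{Tab21}. In \cite{Tab18} the conjecture is proved for Azumaya algebras, root stacks along smooth divisors, twisted and untwisted quotients by groups of order prime to $q$, Calabi--Yau categories of hypersurfaces, gluings of schemes, and connective or finite-dimensional dg algebras. These cases rest on explicit descriptions of the categories or their motives in commutative terms.

We consider the non-commutative projective schemes of Artin and Zhang (\cite{AZ94}) whose coordinate rings are finite over their centers. More generally, we consider a proper scheme $X$ with a coherent sheaf $\sh{A}$ of $\sh{O}_X$-algebras of finite global dimension, and call such an $\sh{A}$ \emph{smooth}. The scheme $X$ may be singular, and $\sh{A}$ need not be flat, prime or Cohen--Macaulay. This class includes non-commutative resolutions of singular varieties, crepant or not, and wildly ramified orders of finite global dimension. In characteristic zero, certain non-commutative resolutions of reductive quotients are known to embed into the derived categories of Kirwan resolutions (\cite{SV19}). A general smooth $\sh{A}$ comes with no such presentation, and over $\FF_q$ we cannot appeal to resolution of singularities.

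The purpose of this paper is to prove the conjecture for the whole class. Let $p$ be the characteristic of $\FF_q$. For a prime $\ell\neq p$ and $i=0,1$, we write $H^i_\ell(\sh{A})$ for the rationalized $K(1)$-local $K$-groups of $\sh{A}$ over $\overline{\FF}_q$. We write $H^i_p(\sh{A})$ for topological periodic cyclic homology with $p$ inverted. Each group carries a Frobenius operator $F$.

\begin{theorem}[= Theorem~\ref{thm:weil}]
Let $\sh{A}$ be a smooth sheaf of algebras on a proper $\FF_q$-scheme. Then $H^i_\ell(\sh{A})$ is finite-dimensional, and
\[
P_i(t)=\det\big(1-tF\mid H^i_\ell(\sh{A})\big)
\]
lies in $\ZZ[1/p][t]$ and is the same for all primes $\ell$, including $\ell=p$. Its reciprocal roots have complex absolute value $q^{i/2}$, are units away from $p$, and are permuted by $\gamma\mapsto q^i/\gamma$.
\end{theorem}

In the notation of \cite{Tab18}, this gives the conjectures $\mathrm{W}_{\mathrm{nc}}$ and $\mathrm{W}^l_{\mathrm{nc}}$ for the derived category of $\sh{A}$. For these categories it also settles the rationality of the $p$-adic characteristic polynomials, a question left open there. The same holds for all admissible subcategories. We make no claim about arbitrary smooth and proper dg categories.

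The main step is a statement about non-commutative motives, which holds over any perfect field of positive characteristic.

\begin{theorem}[= Theorem~\ref{thm:motive}]
Let $\sh{A}$ be a smooth sheaf of algebras on a proper scheme over a perfect field of characteristic $p>0$. With coefficients in $\ZZ[1/p]$, the motive of $\sh{A}$ is a direct summand of the motive of a smooth projective scheme.
\end{theorem}

We do not construct an embedding of derived categories. Instead we show that the class of \emph{every} coherent $\sh{A}$-bimodule factors through smooth projective schemes, a statement which can be proved by induction on the support. At a generic point of the support, a simple bimodule is the cohomology of a tensor product of two families of one-sided modules over a Severi--Brauer variety. We close up this variety in a Grassmannian of quotients of $\sh{A}$ and pass to an alteration. The theorem is the case of the diagonal bimodule. D\'evissage on the support was used for such algebras, with a different aim, in \cite{ELS20}.

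Next, we relate the polynomials $P_i$ to counting. Let $N_n$ be the number of absolutely simple coherent $\sh{A}$-modules over $\FF_{q^n}$. These numbers define the Hasse zeta function of $\sh{A}$, studied in \cite{Fuk98} and in the appendix to \cite{Kat19}. It is a rational function, so $N_n=\sum_\alpha m(\alpha)\alpha^n$ for finitely many non-zero integers $m(\alpha)$. This function can violate the naive Riemann hypothesis even for smooth $\sh{A}$ (Example~\ref{ex:flop}). The correct statement concerns the sums
\[
M(\gamma)=\sum_{j\in\ZZ}m(q^j\gamma).
\]

\begin{theorem}[= Theorem~\ref{thm:count}]
Let $\sh{A}$ be a smooth sheaf of algebras on a proper $\FF_q$-scheme. If $\gamma$ is a Weil number of weight $i\in\{0,1\}$, then $(-1)^iM(\gamma)$ is the multiplicity of $\gamma$ as a reciprocal root of $P_i$. In particular it is non-negative. Moreover,
\[
N_n\equiv\Tr\big(F^n\mid H^0_\ell(\sh{A})\big)-\Tr\big(F^n\mid H^1_\ell(\sh{A})\big)\pmod{q^n-1}.
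\]
\end{theorem}

\subsection*{Notation} The field $k$ is perfect of characteristic $p>0$, with algebraic closure $\kb$. Schemes are separated and of finite type over their base field. Modules are left modules unless stated otherwise. For $k=\FF_q$, a Weil number of weight $w\in\ZZ$ is an algebraic number, not necessarily integral, all of whose complex conjugates have absolute value $q^{w/2}$.

\section{Non-commutative projective schemes}

\subsection{Smooth sheaves of algebras}

By a \emph{sheaf of algebras} on a $k$-scheme $X$ we mean an associative unital $\sh{O}_X$-algebra $\sh{A}$, with $\sh{O}_X$ acting centrally, which is coherent as an $\sh{O}_X$-module. We write $\Coh(\sh{A})$ for its category of coherent modules. We write $\Perf(\sh{A})$ for the dg category of complexes which are locally quasi-isomorphic to bounded complexes of finitely generated projective modules.

\begin{definition}
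A sheaf of algebras $\sh{A}$ is \emph{smooth} if $\sh{A}_x$ has finite global dimension for every closed point $x\in X$.
\end{definition}

Recall that if $\Lambda$ is a finite algebra over a noetherian local ring, then its left and right global dimensions both equal the projective dimension of $\Lambda/\rad\Lambda$.

\begin{lemma}\label{lem:smooth}
Let $\sh{A}$ and $\sh{B}$ be smooth sheaves of algebras on $X$ and $X'$.
\begin{enumerate}[(a)]
\item The sheaves $\sh{A}^{\op}$ and $\sh{A}\boxtimes\sh{B}$ are smooth.
\item Every coherent module over $\sh{A}$ or $\sh{A}_{\kb}$ is perfect.
\item If $X$ is proper, then $\Perf(\sh{A})$ is a smooth and proper dg category.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z\in X\times X'$ be a closed point over $(x,x')$. Since $k$ is perfect, the algebra $(\sh{A}_x/\rad)\otimes_k(\sh{B}_{x'}/\rad)$ is semisimple. Its localization at $z$ is the quotient of $(\sh{A}\boxtimes\sh{B})_z$ by the radical. It has a finite projective resolution, namely the localized tensor product of resolutions of the two factors.

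(b) A finite projective resolution of a stalk extends to a neighborhood, and neighborhoods of closed points cover $X$. A coherent $\sh{A}_{\kb}$-module is defined over a finite extension of $k$, over which $\sh{A}$ stays smooth by (a).

(c) Let $G$ be a perfect generator of $D_{\mathrm{qc}}(X)$. Then $G\boxtimes G^\vee$ generates $D_{\mathrm{qc}}(X\times X)$ (\cite{BV03}). Forgetting a module structure is conservative and preserves direct sums. Hence $\sh{A}\otimes G$ generates $\Perf(\sh{A})$, and $(\sh{A}\boxtimes\sh{A}^{\op})\otimes(G\boxtimes G^\vee)$ generates $\Perf(\sh{A}\boxtimes\sh{A}^{\op})$. If $R$ is the endomorphism dg algebra of the first generator, that of the second is $R\otimes_kR^{\op}$, and the diagonal bimodule $R$ corresponds to $\Delta_*\sh{A}$. The latter is perfect by (a) and (b), so $R$ is smooth. Its total cohomology is finite-dimensional because $X$ is proper.
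\end{proof}

\subsection{Graded algebras}\label{sec:graded}

Let $A$ be a connected graded $k$-algebra, generated by finitely many elements of degree one, and finite over a finitely generated central graded subalgebra $B$. On $X=\Proj(B)$, the rings $A[b^{-1}]_0$ glue to a sheaf of algebras $\sh{A}$. Each $A[b^{-1}]$ is strongly graded, and localization gives an equivalence
\[
\qgr(A)\cong\Coh(\sh{A}),
\]
where $\qgr(A)$ is the category of finitely generated graded modules modulo the finite-dimensional ones; see \cite{AZ94} and \cite[Section 2]{Liu19}. The global dimension of $\sh{A}_x$ is detected by $\Ext$ groups between simple modules supported at $x$. So $\sh{A}$ is smooth whenever $\qgr(A)$ has finite homological dimension, and all our results then apply to $\qgr(A)$.

\section{Eigenvalues of Frobenius}

\subsection{Non-commutative motives}

Let $\NChow(k)$ be the category of non-commutative Chow motives with coefficients in $\ZZ[1/p]$. It is the idempotent completion of the category which has an object $U(\sh{C})$ for each smooth and proper dg category $\sh{C}$, taken pretriangulated and idempotent complete, and morphisms
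\[
\Hom\big(U(\sh{C}),U(\sh{D})\big)=K_0\big(\Fun_k(\sh{C},\sh{D})\big)[1/p].
\]
Here $\Fun_k$ is the triangulated category of $k$-linear quasi-functors. The category $\NChow(k)$ is rigid symmetric monoidal, so each endomorphism has a trace in $\ZZ[1/p]$. Semiorthogonal decompositions become direct sums in it. We abbreviate $U(\Perf(\sh{A}))$ to $U(\sh{A})$, and $U(\Perf(Y))$ to $U(Y)$.

\begin{theorem}\label{thm:motive}
Let $\sh{A}$ be a smooth sheaf of algebras on a proper $k$-scheme $X$. There are a smooth projective $k$-scheme $Y$, possibly disconnected, and morphisms
\[
U(\sh{A})\xrightarrow{\ u\ }U(Y)\xrightarrow{\ v\ }U(\sh{A})
\]
in $\NChow(k)$ such that $vu=\id$.
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first deduce the Weil conjecture.

\subsection{Cohomology theories}

For the rest of this section, $k=\FF_q$. For $\ell\neq p$ and $i\in\ZZ$, put
\[
H^i_\ell(\sh{C})=\pi_{-i}\big(L_{K(1)}K(\sh{C}\otimes_k\kb)\big)\otimes\QQ,
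\]
where the $K(1)$-localization is taken at $\ell$. Let $F$ be the geometric Frobenius. Bott periodicity gives $H^{i+2}_\ell\cong H^i_\ell(-1)$. For a smooth quasi-projective $k$-scheme $S$, Thomason's theorem \cite[Theorem 4.1]{Tho85} provides a natural, multiplicative and Galois equivariant spectral sequence
\begin{equation}\label{eq:thomason}
H^a_{\text{\'et}}\big(S_{\kb},\QQ_\ell(b)\big)\Longrightarrow H^{a-2b}_\ell\big(\Perf(S)\big).
\end{equation}
If $S$ is projective, it degenerates for weight reasons (\cite{Del74}).

For $i=0,1$, put $H^i_p(\sh{C})=TP_i(\sh{C})[1/p]$. This is a vector space over $W(k)[1/p]$, and we let $F$ be the cyclotomic Frobenius $\mathrm{F}_i$ of \cite{Tab18}.

We use the following known properties, valid for every prime $\ell$.
\begin{enumerate}[(H1)]
\item $H^0_\ell$ and $H^1_\ell$ are additive functors on $\NChow(k)$, and $F$ is a natural automorphism of each.
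\item On the motives of smooth projective schemes, $H^0_\ell\oplus H^1_\ell$ is a symmetric monoidal functor to finite-dimensional super vector spaces.
\item For $Y$ smooth and projective and $i=0,1$, the space $H^i_\ell(U(Y))$ has a finite $F$-stable filtration, natural in $Y$. Its graded pieces are the $\ell$-adic (for $\ell=p$, crystalline) cohomology groups $H^w(Y)$ with $w\equiv i\bmod2$. On the piece $H^w(Y)$ we have $F=q^{-\lfloor w/2\rfloor}\Fr_Y^*$, where $\Fr_Y$ is the $q$-power Frobenius morphism.
\end{enumerate}
For $\ell\neq p$, these follow from the additivity of $K$-theory, the spectral sequence \eqref{eq:thomason} and the K\"unneth formula. For $\ell=p$, see \cite{Tab17,Tab18}. The underlying results are the K\"unneth theorem of \cite{BM17} and the comparison with crystalline cohomology in \cite{Hes18,BMS19}.

\begin{theorem}\label{thm:weil}
Let $\sh{A}$ be a smooth sheaf of algebras on a proper $\FF_q$-scheme, and let $\sh{C}$ be $\Perf(\sh{A})$ or an admissible subcategory of it. For $i=0,1$, the space $H^i_\ell(\sh{C})$ is finite-dimensional, and $P_i(t)=\det(1-tF\mid H^i_\ell(\sh{C}))$ has the following properties.
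\begin{enumerate}[(a)]
\item It lies in $\ZZ[1/p][t]$, and it is the same for all primes $\ell$, including $p$.
\item Its reciprocal roots are Weil numbers of weight $i$.
\item The multiset of reciprocal roots is stable under $\gamma\mapsto q^i/\gamma$, and each of them is a unit at all finite places not above $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The motive $U(\sh{C})$ is a summand of $U(\sh{A})$. By Theorem~\ref{thm:motive}, it is the image of an idempotent $e\in\End(U(Y))$ for some smooth projective $Y$. By (H1), the space $H^i_\ell(\sh{C})$ is an $F$-stable summand of $H^i_\ell(U(Y))$. By (H3) and \cite{Del74}, it is finite-dimensional, and every eigenvalue of $F$ on it has the form $q^{-\lfloor w/2\rfloor}\alpha$, where $w\equiv i\bmod 2$ and $\alpha$ is an integral Weil number of weight $w$. This proves (b), and shows that the eigenvalues are integral over $\ZZ[1/p]$.

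For (a) we adapt the argument of Katz and Messing. Let $Q_w$ be the characteristic polynomial of $\Fr_Y^*$ on $H^w(Y)$. By \cite{Del74,KM74}, the $Q_w$ lie in $\ZZ[T]$, are pairwise coprime, and are the same for all $\ell$. Fix $i$ and $n\geq1$, and choose $R\in\QQ[T]$ such that
\[
R\equiv\begin{cases}\big(q^{-\lfloor w/2\rfloor}T\big)^n \pmod{Q_w},&w\equiv i\bmod 2;\\ 0\pmod{Q_w},&w\not\equiv i\bmod2.\end{cases}
\]
Let $\varphi\in\End(U(Y))$ be the class of the pullback functor along $\Fr_Y$. The primary decomposition with respect to $\varphi$ splits the filtration in (H3). This splitting is $F$-stable, because $F$ commutes with $\varphi$. Therefore $R(\varphi)$ acts as $F^n$ on $H^i_\ell(U(Y))$ and as zero on $H^{1-i}_\ell(U(Y))$. A symmetric monoidal functor preserves traces, so (H2) gives
\[
\Tr\big(F^n\mid H^i_\ell(\sh{C})\big)=(-1)^i\operatorname{tr}\big(e\circ R(\varphi)\big),
\]
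where $\operatorname{tr}$ is the categorical trace, extended $\QQ$-linearly. The right side is a rational number which does not involve $\ell$. These traces determine $P_i$, so $P_i$ is rational and independent of $\ell$. Its coefficients are integral over $\ZZ[1/p]$, which proves (a).

Finally, complex conjugation permutes the reciprocal roots by (a), and sends $\gamma$ to $q^i/\gamma$ by (b). Both $\gamma$ and $q^i/\gamma$ are integral over $\ZZ[1/p]$, and (c) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:motive}}\label{sec:proof}

We return to an arbitrary perfect field $k$ of characteristic $p$. Put
\[
\sh{E}=\sh{A}\otimes_{\sh{O}_X}\sh{A}^{\op},
\]
so that an $\sh{E}$-module is an $\sh{A}$-bimodule on which $\sh{O}_X$ acts centrally. A bounded complex $P$ of $\sh{E}$-modules with coherent cohomology defines a functor
\[
\Phi_P:\Perf(\sh{A})\to\Perf(\sh{A}),\qquad \sh{F}\mapsto P\otimes^L_{\sh{A}}\sh{F}.
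\]
Indeed, the image is bounded and coherent since $\sh{F}$ is perfect, and it is then perfect by Lemma~\ref{lem:smooth}(b). The construction is exact in $P$. It therefore induces a homomorphism
\[
\Phi:K_0(\Coh(\sh{E}))[1/p]\to\End(U(\sh{A}))
\]
which sends $[\sh{A}]$ to the identity.

\subsection*{Split classes}

Consider triples $(f,V,W)$ where
\begin{enumerate}[(i)]
\item $f:Y\to X$ is a morphism from a smooth projective $k$-scheme;
\item $V$ is a coherent left $f^*\sh{A}$-module;
\item $W$ is a coherent right $f^*\sh{A}$-module which is locally free over $\sh{O}_Y$.
\end{enumerate}
Then $V\otimes_{\sh{O}_Y}W$ is an $f^*\sh{E}$-module. We call
\[
[Rf_*(V\otimes W)]=\sum_j(-1)^j[R^jf_*(V\otimes W)]\in K_0(\Coh(\sh{E}))
\]
a \emph{split class}.

\begin{lemma}\label{lem:factor}
The endomorphism $\Phi([Rf_*(V\otimes W)])$ factors through $U(Y)$.
\end{lemma}

\begin{proof}
Define functors
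\begin{align*}
\Psi&:\Perf(\sh{A})\to\Perf(Y),&\sh{F}&\mapsto W\otimes^L_{f^{-1}\sh{A}}f^{-1}\sh{F},\\
\Theta&:\Perf(Y)\to\Perf(\sh{A}),&\sh{G}&\mapsto Rf_*(V\otimes^L_{\sh{O}_Y}\sh{G}).
\end{align*}
The first preserves perfect complexes because it is local on $X$ and sends $\sh{A}$ to $W$. The second does so by properness of $f$ and Lemma~\ref{lem:smooth}(b). Since $W$ is flat over $\sh{O}_Y$, the projection formula map takes the form
\[
Rf_*(V\otimes W)\otimes^L_{\sh{A}}\sh{F}\longrightarrow Rf_*\big((V\otimes W)\otimes^L_{f^{-1}\sh{A}}f^{-1}\sh{F}\big)=\Theta\Psi(\sh{F}).
\]
It is an isomorphism for $\sh{F}=\sh{A}$ over every open subset of $X$, and hence for all perfect $\sh{F}$.
\end{proof}

\subsection*{Simple bimodules}

Let $\xi\in X$ be any point, with residue field $\kappa$, and let $A=\sh{A}\otimes\kappa$. Let $S$ be a simple $\sh{E}_\xi$-module. By Nakayama's lemma, $S$ is a simple module over the finite-dimensional algebra $A\otimes_\kappa A^{\op}$. Let $L$ be the center of the division algebra $\End_{\sh{E}_\xi}(S)$. It is a finite extension of $\kappa$, possibly inseparable. We regard $S$ as a bimodule over $A_L=A\otimes_\kappa L$ on which $L$ acts centrally.

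\begin{lemma}\label{lem:SB}
There are a Severi--Brauer variety $T$ over $L$, a coherent left $A\otimes_\kappa\sh{O}_T$-module $V_T$, and a quotient $W_T$ of $A\otimes_\kappa\sh{O}_T$ by a right ideal, such that $W_T$ is locally free over $\sh{O}_T$ and
\[
V_T\otimes_{\sh{O}_T}W_T\cong S\otimes_L\sh{O}_T
\]
as bimodules. Moreover, $W_T$ defines a closed immersion of $T$ into a Grassmannian of quotients of $A_L$.
\end{lemma}

\begin{proof}
View $S$ as a right $A_L$-module. Each isotypic component of its socle is a sub-bimodule, so $S$ is semisimple and isotypic. Hence the quotient $B$ of $A_L$ by the annihilator of this right module is a simple algebra. A central element of $B$ acts on $S$ by a bimodule endomorphism, and it commutes with all bimodule endomorphisms. So it lies in $L$, and $B$ is central simple over $L$, say of degree $r$.

Let $T$ be the Severi--Brauer variety parameterizing $r$-dimensional quotients of the right module $B$, with universal quotient $W_T$. It is a closed subscheme of the Grassmannian of $r$-dimensional quotients of $A_L$. The dual $W_T^\vee$ is a left $B$-module, and the action map
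\[
B\otimes_L\sh{O}_T\to W_T^\vee\otimes_{\sh{O}_T}W_T
\]
is a map of $B$-bimodules. It is an isomorphism, as one sees after splitting $B$. Set $V_T=S\otimes_BW_T^\vee$. Then
\[
V_T\otimes W_T=S\otimes_B(W_T^\vee\otimes W_T)\cong S\otimes_L\sh{O}_T.\qedhere
\]
\end{proof}

We need a smooth projective model of $T$, up to a cover. We use Temkin's refinement of the alteration theorems of de Jong and Gabber \cite{Tem17}: every integral variety over $k$ admits a projective alteration of degree a power of $p$ with regular source. Since $k$ is perfect, the source is smooth.

\begin{lemma}\label{lem:generic}
There is a triple $(f,V,W)$ and a second left module $V'$ on the same $Y$, such that $f(Y)=\overline{\{\xi\}}$, the stalks at $\xi$ of $Rf_*(V\otimes W)$ and $Rf_*(V'\otimes W)$ have finite length cohomology, and
\[
[Rf_*(V\otimes W)_\xi]-[Rf_*(V'\otimes W)_\xi]=p^N[S]
\]
in the Grothendieck group of finite length $\sh{E}_\xi$-modules, for some $N\geq0$.
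\end{lemma}

\begin{proof}
Let $Z$ be the normalization of $\overline{\{\xi\}}$ in $L$, which is finite over $X$. Consider the Grassmannian of locally free rank $r$ quotients of the pullback of $\sh{A}$ to $Z$. It is proper over $Z$, and $T$ is a closed subscheme of its generic fiber. Let $\overline{T}$ be the closure of $T$. It is an integral proper $k$-scheme whose generic fiber over $Z$ is $T$.

By Chow's lemma and Temkin's theorem, there is an alteration $g:Y\to\overline{T}$ of degree $p^a$, with $Y$ smooth, projective and integral. Let $f:Y\to X$ be the composite, and let $f^*\sh{A}\to W$ be the pullback of the tautological quotient. Its kernel is a right ideal at the generic point of $Y$. Since $W$ is torsion-free, the kernel is a right ideal everywhere. So $W$ is a right $f^*\sh{A}$-module.

The fiber of $Z\to X$ over $\xi$ is $\Spec(L)$. Hence the fiber of $f$ over $\xi$ is the generic fiber $Y_L$ of $Y\to Z$. The induced map $g_L:Y_L\to T$ is proper and generically finite of degree $p^a$, so
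\[
c=[Rg_{L*}\sh{O}_{Y_L}]\in K_0(T)
\]
has rank $p^a$. Classes of rank zero in $K_0(T)$ are nilpotent, so $c$ is a unit in $K_0(T)[1/p]$. Choose vector bundles $G$ and $G'$ on $T$ with
\[
c\cdot([G]-[G'])=p^N[\sh{O}_T].
\]

Let $V$ be a coherent left $f^*\sh{A}$-module extending $g_L^*(V_T\otimes G)$ from $Y_L$ to $Y$. To obtain one, push the module forward to $Y$, choose a coherent $\sh{O}_Y$-submodule with the same restriction to $Y_L$, and take the $f^*\sh{A}$-submodule that it generates. Define $V'$ in the same way from $G'$.

Since $f$ factors through the reduced scheme $\overline{\{\xi\}}$, the stalk at $\xi$ is computed on $Y_L$. By Lemma~\ref{lem:SB},
\[
R^jf_*(V\otimes W)_\xi\cong H^j\big(Y_L,S\otimes_Lg_L^*G\big)\cong S\otimes_LH^j(Y_L,g_L^*G)
\]
as $\sh{E}_\xi$-modules, and similarly for $V'$. By the projection formula for $g_L$, the difference of the two classes is
\[
\chi\big(T,c\cdot([G]-[G'])\big)\,[S]=p^N\chi(T,\sh{O}_T)\,[S]=p^N[S],
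\]
where Euler characteristics are taken over $L$.
\end{proof}

\subsection*{Induction on the support}

\begin{proposition}\label{prop:span}
The split classes span $K_0(\Coh(\sh{E}))[1/p]$ over $\ZZ[1/p]$.
\end{proposition}

\begin{proof}
Let $\sh{C}_d\subset\Coh(\sh{E})$ be the Serre subcategory of modules with support of dimension at most $d$. We show by induction that $K_0(\sh{C}_d)[1/p]$ is spanned by the classes of triples with $\dim f(Y)\leq d$. There is nothing to prove for $d=-1$.

The quotient $\sh{C}_d/\sh{C}_{d-1}$ is the direct sum, over the points $\xi$ of dimension $d$, of the categories $\mathrm{fl}(\sh{E}_\xi)$ of finite length modules. So there is an exact sequence
\[
K_0(\sh{C}_{d-1})\to K_0(\sh{C}_d)\to\bigoplus_\xi K_0\big(\mathrm{fl}(\sh{E}_\xi)\big)\to0.
\]
The last group is generated by simple modules. After inverting $p$, Lemma~\ref{lem:generic} lifts each of them to a combination of split classes supported on $\overline{\{\xi\}}$. The induction hypothesis accounts for the first group.
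\end{proof}

We can now finish the proof of Theorem~\ref{thm:motive}. By Proposition~\ref{prop:span}, there is a finite expression
\[
[\sh{A}]=\sum_\nu a_\nu[Rf_{\nu*}(V_\nu\otimes W_\nu)],\qquad a_\nu\in\ZZ[1/p],
\]
with $f_\nu:Y_\nu\to X$. Applying $\Phi$ and Lemma~\ref{lem:factor} gives $\id=\sum_\nu a_\nu[\Theta_\nu]\circ[\Psi_\nu]$. Take $Y=\coprod_\nu Y_\nu$, so that $U(Y)=\bigoplus_\nu U(Y_\nu)$. Then $u=([\Psi_\nu])_\nu$ and $v=(a_\nu[\Theta_\nu])_\nu$ satisfy $vu=\id$. \qed

\section{Hasse zeta functions}

\subsection{Counting simple modules}

In this section $k=\FF_q$. A simple coherent $\sh{A}$-module is supported at a closed point. It is \emph{absolutely simple} if its endomorphism ring is the base field. Let $N_n(\sh{A})$ be the number of isomorphism classes of absolutely simple coherent modules over $\sh{A}\otimes_k\FF_{q^n}$. The Hasse zeta function is
\[
Z(\sh{A},t)=\exp\Big(\sum_{n\geq1}N_n(\sh{A})\frac{t^n}{n}\Big).
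\]

Fix $\ell\neq p$, and let $\Gamma=\overline{\QQ}_\ell^{\times}/q^{\ZZ}$. For a finite-dimensional space $H$ with an automorphism $F$, let $[H]\in\ZZ[\Gamma]$ be the sum of the classes of its eigenvalues. It is unchanged by Tate twists. For any sheaf of algebras $\sh{A}$, put
\[
G^i(\sh{A})=\pi_{-i}\big(L_{K(1)}K(\Coh(\sh{A}_{\kb}))\big)\otimes\QQ,\qquad
\chi(\sh{A})=[G^0(\sh{A})]-[G^1(\sh{A})].
\]
The next proposition shows that $\chi(\sh{A})$ is defined. Its proof combines a stratification by Azumaya algebras, as used for cyclic homology in \cite{KNS98}, with the insensitivity of rational additive invariants to Brauer classes (\cite{TV15}).

\begin{proposition}\label{prop:euler}
Let $\sh{A}$ be any sheaf of algebras on a $k$-scheme $X$. There are smooth affine $k$-schemes $S_1,\ldots,S_s$ with $N_n(\sh{A})=\sum_j\#S_j(\FF_{q^n})$ for all $n$. In particular, $Z(\sh{A},t)\in\QQ(t)$, and
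\[
N_n(\sh{A})=\sum_\alpha m(\alpha)\alpha^n
\]
for a finitely supported, Galois invariant, integer-valued function $m$ on the non-zero algebraic integers. The spaces $G^i(\sh{A})$ are finite-dimensional, and
\[
\chi(\sh{A})=\sum_\alpha m(\alpha)[\alpha^{-1}].
\]
\end{proposition}

\begin{proof}
Dividing $\sh{A}$ by a nilpotent ideal changes neither $N_n$ nor, by d\'evissage, $G^i$. The numbers $N_n$ are additive for a decomposition of $X$ into a closed subscheme and its open complement. The same holds for $\chi$, by the localization sequence \cite{Qui73} and Bott periodicity; that sequence also propagates finite-dimensionality. By noetherian induction, we may assume that $X$ is integral and shrink it freely.

So let $X$ be affine and $\sh{A}$ free over $\sh{O}_X$. Divide $\sh{A}$ by its intersection with the radical of the generic fiber, which is a nilpotent ideal. The generic fiber is now semisimple, and the spectrum $S$ of the center is reduced and finite over $X$. Since $k$ is perfect, after shrinking $X$ again, $S$ is smooth and $\sh{A}$ is an Azumaya algebra $B$ on $S$. We may assume that $S$ is connected, of dimension $d$. The Brauer group of a finite field is trivial, so $N_n(\sh{A})=\#S(\FF_{q^n})$.

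Consider the functor $B\otimes_{\sh{O}_S}-$ and the forgetful functor. One composite is tensoring with the vector bundle $B$. The other is given by the bimodule $B\otimes_{\sh{O}_S}B$. By the Azumaya property, this is the tensor product of the diagonal bimodule with a non-zero vector bundle on $S$. Non-zero vector bundles are units in $K_0(S)\otimes\QQ$, so both composites act invertibly on $G^i$. Thus $G^i(\sh{A})\cong H^i_\ell(\Perf(S))$, compatibly with $F$.

By \eqref{eq:thomason}, these spaces are finite-dimensional and
\[
\chi(\sh{A})=\sum_a(-1)^a\big[H^a_{\text{\'et}}(S_{\kb},\QQ_\ell)\big].
\]
By Poincar\'e duality, the eigenvalues on $H^a$ are the numbers $q^d/\alpha$, with $\alpha$ an eigenvalue on $H^{2d-a}_c$. Grothendieck's trace formula for $S$ now gives the result.
\end{proof}

Extend $m$ by zero to $\overline{\QQ}_\ell^\times$, and put $M(\gamma)=\sum_{j\in\ZZ}m(q^j\gamma)$.

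\begin{theorem}\label{thm:count}
Let $\sh{A}$ be a smooth sheaf of algebras on a proper $\FF_q$-scheme. For $i=0,1$ and every Weil number $\gamma$ of weight $i$, we have $(-1)^iM(\gamma)\geq0$, and
\[
P_i(t)=\prod_{\gamma\text{ of weight }i}(1-\gamma t)^{(-1)^iM(\gamma)}.
\]
Moreover, the following congruence holds in $\ZZ[1/p]$ for all $n\geq1$:
\[
N_n(\sh{A})\equiv\Tr\big(F^n\mid H^0_\ell(\sh{A})\big)-\Tr\big(F^n\mid H^1_\ell(\sh{A})\big)\pmod{q^n-1}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:weil}(a), we may take $\ell\neq p$. By Lemma~\ref{lem:smooth}(b), $\Perf(\sh{A}_{\kb})$ is the bounded derived category of $\Coh(\sh{A}_{\kb})$, so $G^i(\sh{A})=H^i_\ell(\sh{A})$.

A class in $\Gamma$ contains at most one Weil number of weight $0$ or $1$. Hence Theorem~\ref{thm:weil}(b) shows that no cancellation occurs in $[H^0_\ell]-[H^1_\ell]$. Let $\gamma$ have weight $i$. Comparing coefficients of $[\gamma]$ in Proposition~\ref{prop:euler}, we find that its multiplicity on $H^i_\ell$ is $(-1)^iM(\gamma^{-1})$. The number $q^i/\gamma$ is a Galois conjugate of $\gamma$, so $M(\gamma^{-1})=M(\gamma)$. This proves the first two assertions. The same comparison shows that $M$ vanishes on classes containing no Weil number.

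Finally, $(q^j\alpha)^n\equiv\alpha^n$ modulo $q^n-1$ in the ring of algebraic integers with $p$ inverted. Grouping the terms of $\sum_\alpha m(\alpha)\alpha^n$ by their classes in $\Gamma$ gives the congruence in that ring. Both sides lie in $\ZZ[1/p]$, which is integrally closed.
\end{proof}

Neither smoothness nor the summation over Tate twists can be omitted.

\begin{example}
Let $X\subset\PP^3$ be the union of a plane and a smooth cubic surface meeting along a smooth curve $E$, and let $\sh{A}=\sh{O}_X$. The two surfaces have no odd cohomology, and $\#E(\FF_{q^n})$ enters $N_n$ with a minus sign. So $M(\gamma)>0$ for the eigenvalues $\gamma$ on $H^1(E)$, although they have weight $1$.
\end{example}

\begin{example}\label{ex:flop}
For $q$ large, choose general quadrics $f_1,\ldots,f_4$ on $\PP^5$. They cut out a smooth curve $C$ of genus $17$. The fourfold $X=\{f_1f_4=f_2f_3\}$ has the small resolution
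\[
\pi:Y=\{\lambda f_1+\mu f_2=\lambda f_3+\mu f_4=0\}\subset\PP^5\times\PP^1\longrightarrow X,
\]
with fiber $\PP^1$ over each point of $C$. Let $\sh{A}=\pi_*\sh{E}nd(\sh{O}\oplus\sh{O}(0,1))$ be the non-commutative crepant resolution of \cite{VdB04}. It is smooth, with two simple modules over each point of $C$ and one over every other point. Therefore
\[
N_n(\sh{A})=\#Y(\FF_{q^n})-(q^n-1)\,\#C(\FF_{q^n}).
\]
By the Lefschetz hyperplane theorem, $Y$ has no odd cohomology. For an eigenvalue $\gamma$ on $H^1(C)$, we get $m(q\gamma)=-m(\gamma)>0$. So $Z(\sh{A},t)$ has poles of weight $3$, while $M(\gamma)=0$.
\end{example}

\subsection{Quantum Fermat quintic threefolds}

We finish by computing an example. Let $q\equiv1\bmod5$, and let $\zeta\in\FF_q$ be a primitive fifth root of unity. Let $N=(n_{ij})_{0\leq i,j\leq4}$ be a skew-symmetric matrix over $\FF_5$ whose row sums are all equal. Assume that $N$ is generic, meaning that $n_{ij}+n_{jk}\neq n_{ik}$ for distinct $i,j,k$. Kanazawa's quantum Fermat quintic (\cite{Kan15}) is $\qgr(A)$ for
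\[
A=\FF_q\langle t_0,\ldots,t_4\rangle\Big/\Big(t_it_j-\zeta^{n_{ij}}t_jt_i,\ \sum_it_i^5\Big).
\]
With $x_i=t_i^5$, Section~\ref{sec:graded} gives a sheaf of algebras $\sh{A}$ on $X=\{\sum x_i=0\}\subset\PP^4$.

On each standard chart, $\sh{A}$ is a cocycle twist of the corresponding chart of the smooth Fermat quintic, graded by $(\ZZ/5)^4$. Twisting preserves the category of graded modules. Graded and ungraded global dimensions agree, because $5$ is invertible. So $\sh{A}$ is smooth.

\begin{proposition}
Let $g(\chi)$ denote the Gauss sum of a character $\chi$ of $\FF_q^\times$. For the generic quantum Fermat quintic,
\[
P_0(t)=(1-t)^{44},\qquad P_1(t)=\prod_{\chi\text{ of order }5}\big(1+q^{-2}g(\chi)^5\,t\big).
\]
\end{proposition}

\begin{proof}
For $I\subset I_0=\{0,\ldots,4\}$ with $|I|\geq2$, let $U_I\subset X$ be the locus where $x_i\neq0$ exactly for $i\in I$. Let $\Lambda_I\subset\FF_5^I$ be the subspace of vectors with coordinate sum zero, and let $R_I\subset\Lambda_I$ be the radical of the alternating form defined by $N$. Modulo a nilpotent ideal, $\sh{A}|_{U_I}$ is a twisted group algebra of $\Lambda_I$. It is Azumaya over the Kummer cover of $U_I$ defined by the monomials $x^a$ with $a\in R_I$.

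Fix $\chi$ of order $5$, and expand the number of points of this cover as a sum over $a\in R_I$. The term $a=0$ is $\#U_I(\FF_{q^n})$, a polynomial in $q^n$ with value $(-1)^{|I|}$ at $1$. These terms contribute $10-10+5-1=4$ to $M(1)$. For $a\neq0$ with support $J$, the usual evaluation by Gauss sums and the Hasse--Davenport relation show that the term is
\[
(-1)^{|I|}\alpha_a^n,\qquad\alpha_a=(-1)^{|J|}q^{-1}\prod_{i\in J}g(\chi^{a_i}).
\]
A vector $a$ with coordinate sum zero lies in $R_I$ if and only if $J\subset I$ and $i\mapsto(Na)_i$ is constant on $I$. The sets $I$ with this property, if there are any, form an interval $J\subset I\subset I(a)$. The terms belonging to $a$ therefore cancel unless $I(a)=J$.

Genericity says that $R_I=0$ for $|I|=3$. So each of the $40$ vectors with $|J|=2$ has $I(a)=J$, and $\alpha_a=\chi(-1)^{a_i}=1$. They contribute $40$ to $M(1)$. Vectors with $|J|=3$ do not occur.

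The form on the four-dimensional space $\Lambda_{I_0}$ is non-zero and has $(1,\ldots,1)$ in its radical, so $\dim R_{I_0}=2$. For $|J|=4$, the space $R_J$ is a line containing the non-zero space $R_{I_0}\cap\Lambda_J$, so the two coincide. Its non-zero vectors have support exactly $J$ by genericity. These $20$ vectors have $I(a)=I_0$, and their terms cancel. The four remaining non-zero vectors of $R_{I_0}$ are the constant ones $(c,\ldots,c)$. Each contributes $-1$ at $\alpha_a=-q^{-1}g(\chi^c)^5$, which has weight $3$. Theorem~\ref{thm:count} now gives both formulas.
\end{proof}

\end{document}
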